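\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ipto}{\overset{\pr}{\to}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\emin}{\lambda_{\min}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assmp}{Assumption}

\begin{document}

\title{A Short Proof of Maximum Likelihood Consistency Using Subsets, with Applications to Mixed Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ekvall and Jones showed that maximum likelihood estimators based on dependent data are consistent when subsets of the data identify the parameter quickly enough, relative to the smoothness of the full log-likelihood. We give a simpler proof under the same assumptions. The full likelihood ratio equals that of a subset times a variable with mean at most one. Its supremum is therefore bounded by a product of three factors, whose orders can be read off from the assumptions. The bound involves the subset likelihood at finitely many points only. As a result, consistency in the two mixed models of Ekvall and Jones follows from moment calculations, with no uniform law of large numbers, and it comes with an almost sure rate.
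\end{abstract}

\section{Introduction}\label{sec:intro}

In a mixed model with crossed random effects, the responses cannot be divided into many independent groups, and the likelihood is often an integral whose dimension grows with the sample size. Classical proofs that the maximum likelihood estimator (MLE) is consistent \cite{Cramer1946,Wald1949} rest on a law of large numbers for the log-likelihood, which is then hard to obtain. Jiang \cite{Jiang2013} got around this with his subset argument, which compares the likelihood of all the data with that of a tractable part. Ekvall and Jones \cite{EJ} developed the argument into a theorem that assumes no particular model, and applied it to two multivariate mixed models. Later work has derived limiting distributions for specific models with crossed effects \cite{Jiang2025,JWG,LSW}. We know of no later proof of the general theorem.

To describe the problem, let $Y=(Y_1,\dots,Y_n)$ have density $f^n_\theta$, $\theta\in\Theta$, and let $\theta^0$ be the true parameter. Put $L_n(\theta;Y)=f^n_\theta(Y)/f^n_{\theta^0}(Y)$ and $\Lambda_n=\log L_n$. Because $L_n(\theta^0;Y)=1$, consistency follows once $L_n$ is shown to be uniformly small away from $\theta^0$. Suppose we know this for the likelihood ratio $L_m(\theta;W)$ of some part $W$ of the data. For example, if $Y$ is a square table with random row and column effects, $W$ could be the diagonal, whose entries are independent. The task is to pass from $W$ to $Y$.

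Both \cite{Jiang2013} and \cite{EJ} do this through the subset inequality
\[
 \pr(L_n(\theta;Y)\ge c\mid W)\le c^{-1}L_m(\theta;W).
\]
They replace the parameter set by a finite net, split off the event that the discretization error is large, condition on $W$, apply the inequality at each net point in a union bound, and remove the conditioning by dominated convergence. We work with the likelihood ratios themselves in place of these probabilities. One has
\[
 L_n(\theta;Y)=L_m(\theta;W)R(\theta),\qquad \E R(\theta)\le 1.
\]
A maximum of $M$ nonnegative variables with means at most one is $O_\pr(M)$, whatever their dependence. So on a net of $M$ points, passing from $W$ to $Y$ costs a factor $O_\pr(M)$, and the rate condition of \cite{EJ} says exactly that this is affordable. No splitting of events, conditional probability bound, or limit under an expectation is needed.

The ingredients are known. The factorization is a standard property of conditional likelihood ratios \cite[Section 2]{CG}, and the integral that bounds $\E R(\theta)$ is the one behind the subset inequality \cite[equation (2)]{Jiang2013}. The net is taken from \cite{Jiang2013,EJ}. Our contribution is to combine them in a single product bound, \eqref{eq:product} below. This bound also shortens the applications. In \cite{EJ} these use a partition of the parameter set, Kullback--Leibler estimates, and uniform laws of large numbers, one of them from empirical process theory. We need none of these.

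Section \ref{sec:consist} states and completely proves the main results of \cite{EJ}, namely Theorems 2.3 and 2.4 in the numbering of the arXiv version, which we follow. Section \ref{sec:appl} treats the two mixed models, and Section \ref{sec:disc} concludes. Two derivative bounds, needed only for the mixed models, are proved in the Appendix.

\section{Consistency from subsets of the data}\label{sec:consist}

We adopt the setting of \cite{EJ}. The set $\Theta$ lies in a metric space $(\mathcal T,d_{\mathcal T})$, in which $B_\veps(t)$ and $\bar B_\veps(t)$ denote open and closed balls. The densities $f_\theta^n$ are taken with respect to a $\sigma$-finite product measure and may change with $n$ in any way. All variables live on one probability space, $\pr$ and $\E$ refer to $\theta^0$, and limits are as $n\to\infty$. A \emph{subcollection} $W$ consists of $m=m(n)$ of the components of $Y$. Its density is $g_\theta$, and $L_m(\theta;W)=g_\theta(W)/g_{\theta^0}(W)$. Statements about suprema that are not measurable are to be read in outer probability.

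\begin{lem}\label{lem:factor}
For each $\theta\in\Theta$ and each subcollection $W$, there is a random variable $R(\theta)\ge0$ such that $\E R(\theta)\le1$ and, almost surely,
\[
 L_n(\theta;Y)=L_m(\theta;W)R(\theta).
\]
\end{lem}

\begin{proof}
Write $Y=(W,V)$ and $f^n_\theta(w,v)=g_\theta(w)f_\theta(v\mid w)$, with $f_\theta(v\mid w)=0$ where $g_\theta(w)=0$. Then $R(\theta)=f_\theta(V\mid W)/f_{\theta^0}(V\mid W)$ gives the factorization. Integrating against the dominating measure, first in $v$,
\[
 \E R(\theta)=\iint_{\{f^n_{\theta^0}>0\}}f_\theta(v\mid w)\,g_{\theta^0}(w)\,\dd v\,\dd w\le1.\qedhere
\]
\end{proof}

The following definition and assumptions are those of \cite{EJ}.

\begin{defn}
A subcollection $W$ \emph{identifies} $A\subseteq\Theta$ \emph{at rate} $a_n$, a sequence of constants, if $\sup_{\theta\in A}L_m(\theta;W)$ tends to zero in probability and is $O_\pr(a_n)$.
\end{defn}

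\begin{assmp}\label{A:identify}
For each sufficiently small $\veps>0$, the set $\Theta\setminus B_\veps(\theta^0)$ is covered by finitely many sets $A_1,\dots,A_s\subseteq\Theta$, and each $A_i$ is identified by a subcollection $W^{(i)}$ at some rate $a_{n,i}$.
\end{assmp}

\begin{assmp}\label{A:Lipschitz}
For each $i$ and $n$ there is a random variable $K_{n,i}$ such that, almost surely,
\[
 |\Lambda_n(\theta;Y)-\Lambda_n(\theta';Y)|\le K_{n,i}\,d_{\mathcal T}(\theta,\theta')\quad\text{for all }\theta,\theta'\in A_i.
\]
\end{assmp}

\begin{assmp}\label{A:rates}
For each $i$, the set $A_i$ has a cover by $M_{n,i}$ balls of radius $\delta_{n,i}$, where $K_{n,i}\delta_{n,i}\ipto0$ and $M_{n,i}a_{n,i}\to0$.
\end{assmp}

The next lemma says that the full data identify $A_i$ too, at rate $M_{n,i}a_{n,i}$.

\begin{lem}\label{lem:consist}
Under Assumptions \ref{A:identify}--\ref{A:rates}, $\sup_{\theta\in A_i}L_n(\theta;Y)=O_\pr(M_{n,i}a_{n,i})$ for each $i$. Hence, for every $\veps>0$,
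\[
 \sup_{\theta\in\Theta\setminus B_\veps(\theta^0)}L_n(\theta;Y)\ipto0.
\]
\end{lem}

\begin{proof}
Drop the index $i$. From each ball of the cover that meets $A$, choose a point $\theta^j\in A$. Every point of $A$ is within $2\delta_n$ of some $\theta^j$, so the Lipschitz condition and Lemma \ref{lem:factor} give
\begin{equation}\label{eq:product}
 \sup_{\theta\in A}L_n(\theta;Y)\;\le\; e^{2K_n\delta_n}\cdot\max_jL_m(\theta^j;W)\cdot\sum_jR(\theta^j).
\end{equation}
The first factor is $O_\pr(1)$ and the second is $O_\pr(a_n)$ by assumption. The third has mean at most $M_n$, so it is $O_\pr(M_n)$. The last claim follows because $M_na_n\to0$ and there are finitely many sets $A_i$.
\end{proof}

Consistency in the senses of Wald and of Cram\'er follows as in \cite{EJ}.

\begin{thm}\label{thm:wald}
Let $\Theta$ be compact, let $L_n(\cdot\,;Y)$ be almost surely continuous for each $n$, and let Assumptions \ref{A:identify}--\ref{A:rates} hold. Then $L_n(\cdot\,;Y)$ almost surely has a maximizer for each $n$, and every sequence $\hat\theta_n$ of maximizers satisfies $\hat\theta_n\ipto\theta^0$.
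\end{thm}

\begin{proof}
Maximizers exist by compactness, and $L_n(\hat\theta_n;Y)\ge L_n(\theta^0;Y)=1$. By Lemma \ref{lem:consist}, $\pr(\hat\theta_n\notin B_\veps(\theta^0))\to0$ for every $\veps>0$.
\end{proof}

\begin{thm}\label{thm:cramer}
Let $\theta^0$ be interior to $\Theta\subseteq\mathbb R^d$, with a neighborhood on which $L_n(\cdot\,;Y)$ is almost surely differentiable for each $n$. Suppose that, for all sufficiently small $\veps>0$, Assumptions \ref{A:identify}--\ref{A:rates} hold with $\bar B_\veps(\theta^0)$ in place of $\Theta$. Then for all sufficiently small $\veps>0$, with probability tending to one, $B_\veps(\theta^0)$ contains a local maximizer of $L_n(\cdot\,;Y)$, which solves $\nabla\Lambda_n(\theta;Y)=0$.
\end{thm}

\begin{proof}
Maximize $L_n$ over $\bar B_\veps(\theta^0)$. The maximum is at least one. By Lemma \ref{lem:consist}, with probability tending to one, $L_n<1$ on the boundary. The maximizer is then interior, so the gradient vanishes there.
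\end{proof}

\section{Application to two multivariate mixed models}\label{sec:appl}

Inequality \eqref{eq:product} holds for any set $A$ on which $\Lambda_n$ is $K_n$-Lipschitz, any cover, and any subcollection. Only finitely many values of $L_m$ appear in it, so we can skip Assumption \ref{A:identify} and bound these values one at a time. We do so through $\E L_m^{1/2}$, the Hellinger affinity. Using the affinity on a net, and bounding it through moments, are classical devices \cite{IH,LeCam1973,WongShen}. Moments were used to check identifiability of a subset in \cite[Section 4]{Jiang2013} and in \cite{EJ}.

In this section $n$ is a function of an index $N\to\infty$, and $\Gamma\subseteq\Theta\subseteq\mathbb R^d$ is a compact convex set with $\theta^0$ in its interior. The letters $c$ and $C$ denote positive constants, which may change from line to line. They may depend on $\Gamma$, but not on $N$, on $\theta\in\Gamma$, or on the observation considered. We write $\E_\theta$ for expectation under $\theta$.

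\begin{prop}\label{prop:moments}
Suppose the following hold for all large $N$.
\begin{enumerate}
\item[(a)] A subcollection $W$ consists of blocks $W_i$ that are independent under every $\theta\in\Gamma$. For some vector-valued function $\psi$ with $\E_\theta\|\psi(W_i)\|^2\le C$, the means $\mu_i(\theta)=\E_\theta\psi(W_i)$ satisfy
\[
 \sum_i\|\mu_i(\theta)-\mu_i(\theta^0)\|^2\ge cN\|\theta-\theta^0\|^2,\qquad\theta\in\Gamma.
\]
\item[(b)] $\Lambda_n$ is differentiable on $\Gamma$, and $\sup_{\theta\in\Gamma}\|\nabla\Lambda_n(\theta;Y)\|\le K_n$, where $\E K_n\le CN^b$ for some $b\ge0$.
\end{enumerate}
Then there is a constant $D$ such that, almost surely, for all large $N$, every maximizer $\hat\theta_n$ of $L_n(\cdot\,;Y)$ over $\Gamma$ satisfies
\begin{equation}\label{eq:rate}
 \nabla\Lambda_n(\hat\theta_n;Y)=0\quad\text{and}\quad\|\hat\theta_n-\theta^0\|<D\sqrt{(\log N)/N}.
\end{equation}
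\end{prop}

\begin{proof}
Let $u_i$ and $v_i$ be the square roots of the densities of $W_i$ under $\theta$ and $\theta^0$, and let $\rho_i=\int u_iv_i$. By the Cauchy--Schwarz inequality,
\[
 \|\mu_i(\theta)-\mu_i(\theta^0)\|^2\le\int\|\psi\|^2(u_i+v_i)^2\int(u_i-v_i)^2\le C(1-\rho_i).
\]
So by (a), for some constant $\kappa>0$,
\[
 \E L_m(\theta;W)^{1/2}=\prod_i\rho_i\le e^{-\sum_i(1-\rho_i)}\le e^{-\kappa N\|\theta-\theta^0\|^2}.
\]
Apply \eqref{eq:product} to $A=\{\theta\in\Gamma:\|\theta-\theta^0\|\ge D\sqrt{(\log N)/N}\}$, covered by $M=O(N^{(b+3)d})$ balls of radius $N^{-b-3}$. The variables
\[
 K_n,\qquad\max_jL_m(\theta^j;W)^{1/2},\qquad\sum_jR(\theta^j)
\]
have means at most $CN^b$, $MN^{-\kappa D^2}$ and $M$. By Markov's inequality and the Borel--Cantelli lemma, almost surely none of them exceeds $N^2$ times its bound once $N$ is large. Then \eqref{eq:product} is $O(N^{6-2\kappa D^2}M^3)$, which tends to zero if $D$ is large enough. Thus $\hat\theta_n\notin A$ eventually. In particular $\hat\theta_n$ is eventually interior to $\Gamma$, so the gradient vanishes there.
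\end{proof}

\subsection{A linear mixed model for longitudinal data}

Let $N$ and $T$ be even and $n=TN^2$. For $i,j\le N$ and $t\le T$, the first model of \cite{EJ} is
\[
 Y_{i,j,t}=\theta_1+\theta_2\,1\{t\le T/2\}+U^{(1)}_i+U^{(2)}_j+U^{(3)}_{i,j,t}+E_{i,j,t}.
\]
The variables $E_{i,j,t}$, $U^{(1)}_i$, $U^{(2)}_j$ and the vectors $(U^{(3)}_{i,j,t})_{t\le T}$ are mutually independent, centered and normal. The first three have variances $\theta_3,\theta_4,\theta_5$, and each vector has covariances $\theta_6\theta_7^{|t-t'|}$. The parameter set is $\Theta=\mathbb R^2\times(0,\infty)^4\times(-1,1)$.

We assume $T\ge4$ and $\theta_7^0\ne0$. Theorem 3.4 of \cite{EJ} does not list these conditions, but its proof needs both: it uses three time points, and it needs their covariances to determine $\theta_3$, $\theta_6$ and $\theta_7$. If $T=2$ or $\theta_7=0$, the law of $Y$ depends on these three parameters only through $\theta_3+\theta_6$ and $\theta_6\theta_7$. Then $\theta^0$ is not locally identifiable, and Assumption \ref{A:identify} fails for every choice of subcollections. We make no claim in those cases.

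\subsubsection{Choice of subcollection}

One subcollection is enough. With $t=T/2$, take the $N/2$ blocks
\[
 W_i=(Y_{i,i,t-1},\,Y_{i,i,t},\,Y_{i,i,t+1},\,Y_{i,i+1,t},\,Y_{i+1,i,t}),\qquad i=1,3,\dots,N-1.
\]
Different blocks use different rows and columns, so they are independent. They have a common normal law that does not depend on $N$ or $T$. Let $\psi(w)$ list the entries of $w$ and $ww^\tsp$, and write $\mu(\theta)$ for the common value of the $\mu_i(\theta)$.

\begin{lem}\label{lem:lmm_id}
Condition (a) holds if $\Gamma$ is a sufficiently small closed ball centered at $\theta^0$.
\end{lem}

\begin{proof}
Fourth moments are bounded on $\Gamma$, and so is $\E_\theta\|\psi(W_i)\|^2$. The second and third entries of $W_i$ have means $\theta_1+\theta_2$ and $\theta_1$. If $(s_{kl})$ is the covariance matrix of $W_i$, then $s_{14}=\theta_4$ and $s_{15}=\theta_5$, and the numbers $\gamma_l=s_{1l}-s_{14}-s_{15}$ satisfy
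\[
 \gamma_1=\theta_3+\theta_6,\qquad\gamma_2=\theta_6\theta_7,\qquad\gamma_3=\theta_6\theta_7^2.
\]
Thus $\theta_7=\gamma_3/\gamma_2$, $\theta_6=\gamma_2^2/\gamma_3$ and $\theta_3=\gamma_1-\theta_6$. This expresses $\theta$ as a rational function of $\mu(\theta)$ whose denominators are nonzero at $\mu(\theta^0)$. That function is Lipschitz near $\mu(\theta^0)$, and $\mu$ is continuous. Hence $\|\theta-\theta^0\|\le C\|\mu(\theta)-\mu(\theta^0)\|$ on a small ball. Square and sum over the blocks.
\end{proof}

\subsubsection{Consistency}

The following bound is proved in the Appendix.

\begin{lem}\label{lem:lmm_score}
$\Lambda_n$ is differentiable, and $\|\nabla\Lambda_n(\theta;Y)\|\le Cn(n+\|Y\|^2)$ on $\Gamma$.
\end{lem}

\begin{thm}\label{thm:lmm}
Suppose $\theta_7^0\neq0$ and $4\le T=O(N^k)$ for some $k\ge0$. Then, almost surely, for all large $N$ the likelihood equations have a root $\hat\theta_n$ satisfying \eqref{eq:rate}. In particular, $\hat\theta_n\ipto\theta^0$.
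\end{thm}

\begin{proof}
Lemma \ref{lem:lmm_id} gives (a). Since $\E\|Y\|^2\le Cn$, Lemma \ref{lem:lmm_score} gives (b) with $b=2k+4$. Apply Proposition \ref{prop:moments}.
\end{proof}

\subsection{A logit-normal model}

The second model of \cite{EJ} has $n=2N^2$ responses and non-random predictors $x_{i,j}\in\mathbb R^p$, which may depend on $N$ and satisfy $\|x_{i,j}\|\le1$. For $i,j\le N$ and $k=1,2$, put
\[
 \eta_{i,j,k}=x_{i,j}^\tsp\beta_k+U_i^{(1)}+U_j^{(2)},
\]
where the $2N$ random effects are independent $\rN(0,\theta_d)$ variables. Given these, the responses are independent, $Y_{i,j,1}$ is $\rN(\eta_{i,j,1},1)$, and $Y_{i,j,2}$ is Bernoulli with mean $1/(1+e^{-\eta_{i,j,2}})$. The parameter is $\theta=(\beta_1,\beta_2,\theta_d)\in\Theta=\mathbb R^{2p}\times(0,\infty)$. Write $x_i=x_{i,i}$ and assume, as in \cite[Theorem 3.7]{EJ}, that
\begin{equation}\label{eq:design}
 \liminf_{N\to\infty}\emin\Big(N^{-1}\sum_{i=1}^Nx_ix_i^\tsp\Big)>0,
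\end{equation}
where $\emin$ is the smallest eigenvalue.

\subsubsection{Choice of subcollection}

Take the independent blocks $W_i=(Y_{i,i,1},Y_{i,i,2})$, $i\le N$, and $\psi(w)=(w_1,w_1^2,w_2)$. Then
\[
 \mu_i(\theta)=\big(x_i^\tsp\beta_1,\ (x_i^\tsp\beta_1)^2+1+2\theta_d,\ F(x_i^\tsp\beta_2,\theta_d)\big),
\]
where $F(\gamma,\tau)$ is the mean of $1/(1+e^{-X})$ for $X\sim\rN(\gamma,2\tau)$.

\begin{lem}\label{lem:mglmm_id}
Under \eqref{eq:design}, condition (a) holds for every $\Gamma$.
\end{lem}

\begin{proof}
The means $x_i^\tsp\beta_1$ and the variance $1+2\theta_d$ are bounded on $\Gamma$, so $\E_\theta\|\psi(W_i)\|^2\le C$. Let $\Delta_i=\|\mu_i(\theta)-\mu_i(\theta^0)\|$. The first two coordinates of $\mu_i$ give
\[
 |x_i^\tsp(\beta_1-\beta_1^0)|\le\Delta_i,\qquad|\theta_d-\theta_d^0|\le C\Delta_i.
\]
The logistic function has a positive, bounded, continuous derivative. Hence $F$ is continuously differentiable on $\mathbb R\times(0,\infty)$ and $\partial F/\partial\gamma>0$. On a compact rectangle containing all the points $(x_i^\tsp\beta_2,\theta_d)$, $\theta\in\Gamma$, we therefore have $\partial F/\partial\gamma\ge c$ and $|\partial F/\partial\tau|\le C$. The third coordinate now gives
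\[
 c\,|x_i^\tsp(\beta_2-\beta_2^0)|\le|F(x_i^\tsp\beta_2,\theta_d)-F(x_i^\tsp\beta_2^0,\theta_d)|\le\Delta_i+C|\theta_d-\theta_d^0|\le C\Delta_i.
\]
Square the three bounds, sum over $i$, and use \eqref{eq:design}.
\end{proof}

\subsubsection{Consistency}

The next bound is also proved in the Appendix.

\begin{lem}\label{lem:mglmm_score}
$\Lambda_n$ is differentiable, and $\|\nabla\Lambda_n(\theta;Y)\|\le C(n+\|Y\|^2)$ on $\Gamma$.
\end{lem}

\begin{thm}\label{thm:mglmm}
Assume \eqref{eq:design}, and let $\Gamma\subset\Theta$ be any compact convex set with $\theta^0$ in its interior. Then, almost surely, for all large $N$ every maximizer $\hat\theta_n$ of the likelihood over $\Gamma$ satisfies \eqref{eq:rate}. In particular, $\hat\theta_n$ is eventually a root of the likelihood equations, and $\hat\theta_n\ipto\theta^0$.
\end{thm}

\begin{proof}
Lemma \ref{lem:mglmm_id} gives (a). Since $\E\|Y\|^2\le Cn$, Lemma \ref{lem:mglmm_score} gives (b) with $b=2$. Apply Proposition \ref{prop:moments}.
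\end{proof}

\section{Discussion}\label{sec:disc}

Inequality \eqref{eq:product} separates the three parts of the subset argument. The first factor is the discretization error, the second is the evidence in the subcollection, and the third bounds how much of that evidence the remaining data can undo. Nothing about the dependence in $Y$ is needed to control the third factor. The inequality also shows that $K_{n,i}\delta_{n,i}=O_\pr(1)$ would suffice in Assumption \ref{A:rates}.

Ekvall and Jones suggested $n^{1/4}$ as a working hypothesis for the rate of convergence in the logit-normal model. Theorem \ref{thm:mglmm} bounds the error by a multiple of $n^{-1/4}\sqrt{\log n}$, which agrees with that up to the logarithm. We do not claim that this bound is sharp. It uses only the diagonal of the table, so it cannot detect parameters that are estimated faster from all $N^2$ cells. Such questions, like limiting distributions, call for finer methods such as those in \cite{Jiang2025,JWG,LSW}.

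\appendix

\section{Proofs of the derivative bounds}

\begin{proof}[Proof of Lemma \ref{lem:lmm_score}]
Let $\xi$ and $\Sigma$ be the mean and covariance matrix of $Y$ under $\theta$, and let $r=Y-\xi$. With a dot for any partial derivative in $\theta$,
\[
 \dot\Lambda_n=\dot\xi^\tsp\Sigma^{-1}r+\tfrac12r^\tsp\Sigma^{-1}\dot\Sigma\Sigma^{-1}r-\tfrac12\operatorname{tr}(\Sigma^{-1}\dot\Sigma).
\]
On $\Gamma$, $|\theta_7|$ stays away from one, so $\sup_{l\ge1}l|\theta_7|^{l-1}\le C$. Hence every entry of $\xi$, $\dot\xi$ and $\dot\Sigma$ is at most $C$ in absolute value. In operator norm this gives $\|\dot\Sigma\|\le Cn$, and $\|\Sigma^{-1}\|\le1/\theta_3\le C$ because $\Sigma-\theta_3I$ is positive semidefinite. Therefore
\[
 |\dot\Lambda_n|\le C\big(\sqrt n\,\|r\|+n\|r\|^2+n^2\big)\le Cn(n+\|Y\|^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mglmm_score}]
Fix the data $y$. Write the random effects as $\sqrt{\theta_d}\,Z$ with $Z$ standard normal in $\mathbb R^{2N}$, and let $\E_Z$ be expectation over $Z$. Then $f^n_\theta(y)=(2\pi)^{-N^2/2}\,\E_Ze^{-q}$, where $q=\sum_{i,j}q_{i,j}$,
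\[
 q_{i,j}=\tfrac12r_{i,j}^2+\log(1+e^{\eta_{i,j,2}})-y_{i,j,2}\eta_{i,j,2},\qquad r_{i,j}=y_{i,j,1}-\eta_{i,j,1}.
\]
The last two terms of $q_{i,j}$ have a sum between $0$ and $\log2+|\eta_{i,j,2}|$. So $q_{i,j}\ge r_{i,j}^2/2$ and $\E_Zq\le C(n+\|y\|^2)$.

The derivatives of $q_{i,j}$ in $\eta_{i,j,1}$ and $\eta_{i,j,2}$ are at most $|r_{i,j}|$ and $1$ in absolute value. With $Z$ fixed, $\nabla_{\beta_k}\eta_{i,j,k}=x_{i,j}$ and
\[
 \frac{\partial\eta_{i,j,k}}{\partial\theta_d}=\frac{y_{i,j,1}-r_{i,j}-x_{i,j}^\tsp\beta_1}{2\theta_d}.
\]
Thus $\|\nabla q_{i,j}\|\le C(1+y_{i,j,1}^2+r_{i,j}^2)$, and summing gives
\[
 \|\nabla q\|\le C(n+\|y\|^2+q).
\]
Since $q\ge0$, the gradient of $e^{-q}$ is bounded uniformly in $Z$ and in $\theta$ on compact subsets of $\Theta$. We may therefore differentiate under $\E_Z$, and obtain
\[
 \|\nabla\log f_\theta^n(y)\|\le C\Big(n+\|y\|^2+\frac{\E_Z(qe^{-q})}{\E_Ze^{-q}}\Big).
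\]
If $q'$ is an independent copy of $q$, then $(q-q')(e^{-q}-e^{-q'})\le0$. Taking expectations gives Chebyshev's association inequality, $\E_Z(qe^{-q})\le\E_Zq\,\E_Ze^{-q}$. The ratio above is therefore at most $\E_Zq\le C(n+\|y\|^2)$.
\end{proof}

\end{document}
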